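\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H_0}
\newcommand{\MDS}{\texttt{MDS}}
\newcommand{\MDSr}{\texttt{MDS}$^\dagger$}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}
\title{\bf Pooling Valid Selections:\\ Multiple Data Splitting Does Not Control\\ the False Discovery Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiple data splitting (\MDS) pools the variables selected over many sample splits by thresholding their inclusion rates. We show that it does not control the false discovery rate (FDR), even in a sparse Gaussian linear model with $p$ independent covariates. With many splits it can make $p^{1/2+o(1)}$ false discoveries, although the inclusion rates rank every signal above every null. With a fixed number of splits it can fail even when each split controls the FDR exactly: for fifty splits at level $0.1$, the FDR can approach $0.5$. Reading the inclusion rates as compound $e$-values locates the failure in the final threshold.
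\end{abstract}

\section{Introduction}
Data splitting with mirror statistics selects variables at a target FDR without computing $p$-values \citep{dai2023a,dai2023b,du2023}. Its output depends on a random split, so \citet{dai2023a} proposed \MDS, which repeats the split and pools the results. The validity of this pooling step has remained unsettled. \textit{First}, the guarantee offered for it is asymptotic and concerns averages over all splits, whereas a few dozen are used in practice. \textit{Second}, that guarantee asks the pooled ranking to separate signals from nulls, which excludes borderline signals. \textit{Third}, pooling rules with finite-sample guarantees use other thresholds. This is true of the $p$-value aggregation of \citet{meinshausen2009} and of the $e$-value methods of \citet{ren2024} and \citet{banerjee2023}. The last of these observes that \MDS{} ranks variables as an averaged $e$-value does, but thresholds them differently. To our knowledge, it has not been determined whether the \MDS{} threshold controls the FDR.

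We show that it does not, in a model where the covariates are independent and $p$ may greatly exceed the sample size. \textit{First}, with many splits the false discovery proportion can tend to one even though all signals are strong and perfectly ranked (Theorem~\ref{thm:many}). Consistent ranking is therefore not a sufficient condition. \textit{Second}, for every fixed number $m\ge3$ of splits and every level $q<1-2/m$, the FDR can exceed $q$ although each split is exactly valid (Theorem~\ref{thm:fixed}). Our lower bound is explicit and tends to one with $m$. \textit{Third}, a known $e$-value threshold for inclusion rates recovers the signals exactly in the model of the first result (Proposition~\ref{prop:ebh}).

\section{\MDS: pooling selections by inclusion rates}
\subsection{Notations and problem setup}
Write $[p]=\{1,\ldots,p\}$, let $\II(\cdot)$ be the indicator function, and let $\bar\Phi$ be the standard normal survival function. We observe $(X,y)$ with
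\[
y=X\beta+\varepsilon,
\]
where the entries of $X\in\mathbb R^{n\times p}$ and $\varepsilon\in\mathbb R^n$ are independent standard normal variables and $n=2h$ is even. The variables in $\cH=\{j:\beta_j=0\}$ are nulls and the others are signals. A selected set $S$ has false discovery proportion $\mathrm{FDP}(S)=|S\cap\cH|/\max(|S|,1)$, whose expectation is the FDR \citep{bh1995}. The target level $q\in(0,1)$ is fixed.

All limits are taken along an arbitrary sequence with
\begin{equation}\label{eq:regime}
p\to\infty,\qquad (\log p)^3/n\to0.
\end{equation}
The Lasso penalty below is calibrated by
\begin{equation}\label{eq:lambda}
2p\,\bar\Phi(\lambda)=\Lambda,
\end{equation}
where $\Lambda>0$ is fixed. Thus $\lambda=(1+o(1))\sqrt{2\log p}$ is the usual universal threshold, and about $\Lambda$ nulls survive the Lasso.

\begin{definition}[Sparse model]
Put $\theta_j=\sqrt h\,\beta_j$. For fixed integers $s\ge1$, $k\ge0$ and a fixed real $b$, the model $\mathcal M(s,k,b,\Lambda)$ has $s$ \emph{strong} signals with $\theta_j\ge2\lambda$ and $k$ \emph{borderline} signals with $\theta_j=\lambda-b$. All other variables are null. When $k=0$ we write $\mathcal M(s,\Lambda)$.
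\end{definition}

\subsection{The three steps and their guarantees}
We follow \MDS{} through its three steps. The first two preserve error control and the third loses it. All proofs are in Section~\ref{sec:proofs} of the supplement.

\medskip\noindent\textbf{Step 1: Selection from one split -} Divide the observations uniformly at random into halves $D_1$ and $D_2$. On the first half compute the Lasso estimate
\[
\hat\beta=\arg\min_u\ \tfrac12\|y_{D_1}-X_{D_1}u\|_2^2+\lambda\sqrt h\,\|u\|_1 .
\]
On the second half compute the least squares estimate $\tilde\beta$ restricted to the support of $\hat\beta$. The mirror statistics are
\[
M_j=\sgn(\hat\beta_j\tilde\beta_j)\,f(|\hat\beta_j|,|\tilde\beta_j|),
\]
where $f(u,v)$ is one of $u+v$, $uv$ and $2\min(u,v)$. Our results hold for each of these choices. Select $\{j:M_j\ge\tau\}$, where $\tau$ is the smallest nonzero $|M_j|$ satisfying
\begin{equation}\label{eq:tau}
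\frac{c+|\{i:M_i\le-\tau\}|}{\max(|\{i:M_i\ge\tau\}|,1)}\le q,
\end{equation}
and select nothing if there is no such value. The offset $c=0$ gives the rule of \citet{dai2023a}, and $c=1$ gives the rule of \citet{barber2015}. The following fact is standard.

\begin{proposition}\label{prop:single}
With $c=1$, Step 1 has FDR at most $q$ for all $n$, $p$, $\beta$ and $\lambda$.
\end{proposition}

\noindent\textbf{Step 2: Inclusion rates -} Let $S_1,\ldots,S_m$ be the selections from $m$ independent splits of the same data. The inclusion rate of variable $j$ is
\[
I_j=\frac1m\sum_{l=1}^m\frac{\II(j\in S_l)}{\max(|S_l|,1)}.
\]
We allow $m=\infty$, meaning the average over all splits. Call $\sum_{j\in B}I_j$ the \emph{mass} of a set $B$. The total mass is at most one, and
\begin{equation}\label{eq:budget}
\sum_{j\in\cH}I_j=\frac1m\sum_{l=1}^m\mathrm{FDP}(S_l).
\end{equation}

\begin{definition}[Compound $e$-values; \citealp{wang2022,ignatiadis2024}]
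Nonnegative random variables $e_1,\ldots,e_p$ are compound $e$-values if $\sum_{j\in\cH}\EE[e_j]\le p$.
\end{definition}

If each split has FDR at most $q$, then $e_j=pI_j/q$ are compound $e$-values by \eqref{eq:budget}. They are the averaged evidence indices of \citet{banerjee2023}. Their validity bounds the mass of the nulls, but places no bound on the number of nulls that share it.

\medskip\noindent\textbf{Step 3: Thresholding -} Order the rates as $0=I_{(0)}\le I_{(1)}\le\cdots\le I_{(p)}$, and let $\ell\in\{0,\ldots,p\}$ be the largest index with $I_{(1)}+\cdots+I_{(\ell)}\le q$. Then \MDS{} selects $\{j:I_j>I_{(\ell)}\}$. Since ties are common, we also study the variant \MDSr, which discards exactly the $\ell$ variables with the smallest rates, breaks ties uniformly at random, and selects the rest.

Both rules discard about as much mass as the nulls are expected to have. Any null mass left over may be spread across a very large number of variables. Our first theorem shows that an arbitrarily small excess can have this effect.

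\begin{theorem}\label{thm:many}
Let $c=0$. For every $q\in(0,1)$ and $s\ge1$ there is a $\Lambda_0$ such that the following hold in $\mathcal M(s,\Lambda)$ for every $\Lambda\ge\Lambda_0$.
\begin{enumerate}
\item[(i)] A single split selects all signals with probability tending to one, and its FDR converges to a number $g\in(q,q+1/s]$.
\item[(ii)] If $m\to\infty$, then $\PP(\min_{j\notin\cH}I_j>\max_{j\in\cH}I_j)\to1$, and yet the FDP of \MDSr{} tends to one in probability.
\item[(iii)] If $p\le m\le\infty$, then the number $V$ of false discoveries of either \MDS{} or \MDSr{} satisfies $\log V/\log p\to1/2$ in probability. In particular, the FDR of both rules tends to one.
\end{enumerate}
\end{theorem}

The excess $g-q$ in a single split disappears when the number of signals grows, but the failure of \MDS{} does not.

\begin{corollary}\label{cor:rank}
Let $c=0$ and $m=\infty$. Along any sequence \eqref{eq:regime} one can choose $\beta$ and $\lambda$, with a number of signals that tends to infinity and is $o(p)$, so that:
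\begin{enumerate}
\item[(a)] at every level, the FDP of a single split converges in probability to that level;
\item[(b)] a single split selects all signals with probability tending to one;
\item[(c)] with probability tending to one, every signal has a larger inclusion rate than every null;
\item[(d)] the FDP of \MDS{} tends to one in probability.
\end{enumerate}
\end{corollary}

Error control of one split, nonvanishing power and consistent ranking are the three ingredients of the asymptotic justification in \citet{dai2023a}. Corollary~\ref{cor:rank} shows that, in the forms (a)--(c), they do not imply FDR control when the signals are sparse.

One might hope that the offset $c=1$, or a moderate number of splits, would restore validity. Neither does. Define
\[
\psi_m(x)=\frac{mq}{(1-q)/x+(m-1)q/(1-x)},\qquad 0<x<1,
\]
and
\[
\Psi_m=\max_{r\in\mathbb N,\ 1\le r<m(1-q)}\psi_m(r/m),\qquad
\Psi_m^\dagger=\frac{mq}{\bigl(\sqrt{1-q}+\sqrt{(m-1)q}\bigr)^2}.
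\]

\begin{theorem}\label{thm:fixed}
Fix $c\in\{0,1\}$, a finite $m$ and $\epsilon>0$.
\begin{enumerate}
\item[(i)] If $m\ge3$ and $q<1-2/m$, there is a model $\mathcal M(s,k,b,\Lambda)$ in which \MDS{} has $\liminf\mathrm{FDR}\ge\Psi_m-\epsilon$.
\item[(ii)] If $m\ge2$ and $q<1-1/m$, there is such a model in which \MDSr{} has $\liminf\mathrm{FDR}\ge\Psi_m^\dagger-\epsilon$.
\end{enumerate}
In these ranges $\Psi_m>q$ and $\Psi_m^\dagger>q$, respectively. Both bounds tend to one as $m\to\infty$, and $\Psi_m/q\to m-1$ as $q\to0$.
\end{theorem}

Here the borderline signals are responsible. Each is selected so rarely that its inclusion rate looks like that of a null. Step 3 spends part of its allowance $q$ on discarding them, and so leaves nulls behind.

\section{Numerical illustrations}
The two examples below are direct calculations that display the two mechanisms. They are not simulations.

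\begin{example}
Let $q=0.1$ and $m=1000$, and suppose every split selects the same $20$ signals. Half of the splits add two nulls, the other half add three, and no null is selected twice. The average FDP is $(2/22+3/23)/2=0.111$. There are $1500$ nulls with rate $1/23000$ and $1000$ nulls with rate $1/22000$. \MDSr{} discards the first group and $765$ members of the second. It reports $235$ nulls and $20$ signals, for an FDP of $0.92$. In this example \MDS{} is saved by the tie in the second group. Theorem~\ref{thm:many}(iii) shows that ties do not save it in general.
\end{example}

\begin{example}
Table~\ref{tab:psi} evaluates the bound in Theorem~\ref{thm:fixed}(i). Take $q=0.1$ and $m=50$. In the corresponding model each split selects about $R$ variables. About $6R/7$ of them are strong signals common to all splits. The other $R/7$, of which $R/10$ are null, appear in that split alone. \MDS{} discards the latter variables from $35$ splits and keeps those from the other $15$. It reports about $3R$ variables, of which $1.5R$ are null.
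\end{example}

\begin{table}[ht]
\centering
\caption{The lower bound $\Psi_m$ on the worst-case FDR of \MDS.}\label{tab:psi}
\begin{tabular}{lccccccc}
\toprule
$m$ & 3 & 5 & 10 & 20 & 50 & 100 & 1000\\
\midrule
$q=0.05$ & 0.087 & 0.120 & 0.185 & 0.263 & 0.388 & 0.488 & 0.773\\
$q=0.10$ & 0.154 & 0.200 & 0.278 & 0.369 & 0.500 & 0.596 & 0.835\\
\bottomrule
\end{tabular}
\end{table}

\section{Concluding remarks}
\MDS{} does not inherit FDR control from the splits that it pools, and in the worst case more splits make matters worse. The inclusion rates are not at fault. Section~\ref{sec:ebh} of the supplement describes a valid way to threshold them.

Our counterexamples are asymptotic and use the deterministic penalty \eqref{eq:lambda}. We have not analyzed a cross-validated penalty, or a regime in which a fixed fraction of the variables are signals. We also do not claim that $\Psi_m$ is the exact worst case over all designs. It would be useful to find conditions, checkable from the observed selections, under which \MDS{} is reliable.

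\newpage
\section*{Supplementary material}
Section~\ref{sec:ebh} gives a valid threshold for inclusion rates. Section~\ref{sec:limit} describes the limiting behavior of finitely many splits in four lemmas. Section~\ref{sec:proofs} contains all proofs.

\appendix
\section{A valid threshold for inclusion rates}\label{sec:ebh}
Run Step 1 with $c=1$ at a level $q_0$, and compute the rates $I_j$. Call a set $B$ \emph{self-consistent} if
\[
I_j\ge\frac{q_0}{q|B|}\qquad\text{for all }j\in B.
\]
A union of self-consistent sets is self-consistent, so there is a largest one, $B^*$. This is the e-BH procedure of \citet{wang2022} applied to $e_j=pI_j/q_0$. The rule and part (i) below are due to \citet{banerjee2023}; see also \citet{ren2024}. Part (ii) contrasts it with Theorem~\ref{thm:many}.

\begin{proposition}\label{prop:ebh}
(i) The set $B^*$ has FDR at most $q$ for all $n$, $p$, $m$, $\beta$ and $\lambda$. (ii) In $\mathcal M(s,\Lambda)$, if $q_0<q/(1+q)$, $s\ge1/q_0$ and $m\to\infty$, then $B^*$ equals the set of signals with probability tending to one.
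\end{proposition}

\section{The limit of finitely many splits}\label{sec:limit}
Let $D_1^l$ be the first half of split $l$, and define the scores
\[
T_j=\frac1{\sqrt h}\sum_{i=1}^nX_{ij}\varepsilon_i,\qquad
A_j^l=\frac1{\sqrt h}\sum_{i\in D_1^l}X_{ij}\varepsilon_i,\qquad
B_j^l=T_j-A_j^l .
\]
Note that $T_j$ does not depend on the split. For a fixed number $d$ of splits, let $P_0$ be the law of $(T,A^1,\ldots,A^d)$, where $A^l=T/2+W_l$ and the variables $T\sim N(0,2)$ and $W_l\sim N(0,1/2)$ are independent. Under $P_0$, the variables $A^l$ and $T-A^l$ are independent standard normals, and $\mathrm{Cov}(A^1,A^2)=1/2$.

\begin{lemma}\label{lem:gauss}
Conditionally on $\varepsilon$ and the $d$ splits, the vectors $(T_j,A_j^1,\ldots,A_j^d)$, $j\in[p]$, are i.i.d.\ with some law $P_n$. Outside an event of probability $O(p^{-3})$,
\[
|P_n(C)-P_0(C)|\le o(1)P_0(C)+O(p^{-3})
\]
uniformly over Borel sets $C$, with deterministic error bounds.
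\end{lemma}

\begin{lemma}\label{lem:lasso}
Consider one split in $\mathcal M(s,k,b,\Lambda)$. Put $\cA=\{j:|\theta_j+A_j|>\lambda\}$ and $\sigma_j=\sgn(\theta_j+A_j)$. With probability tending to one, $\hat\beta$ has support $\cA$. Uniformly over $j\in\cA$,
\[
\sqrt h\,\hat\beta_j=\theta_j+A_j-\lambda\sigma_j+o_P(1/\lambda),\qquad
\sqrt h\,\tilde\beta_j=\theta_j+B_j+o_P(1/\lambda).
\]
\end{lemma}

For an integer $t\ge1$ with $qt\ge c$, define a \emph{limit list with $t$ signals} as follows. Draw $L\sim\mathrm{Poisson}(\Lambda)$ null points with independent marks $(E,Y)$, where $E$ is standard exponential and $Y$ is an independent standard normal. Order the points by decreasing $|Y|$, $E|Y|$ or $E$, according as $f$ is $u+v$, $uv$ or $2\min(u,v)$. Given $L$, the signs of the ordered $Y$'s are independent and uniform. Let $V_i$ and $N_i$ count the positive and negative signs among the first $i$ points, and put
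\begin{equation}\label{eq:J}
J=\max\{0\le i\le L:\ c+N_i\le q(t+V_i)\}.
\end{equation}
The list consists of the $t$ signals and the $V_J$ positive points among the first $J$.

\begin{lemma}\label{lem:limit}
Suppose $qs\ge c$. In $\mathcal M(s,k,b,\Lambda)$, the selections $S_1,\ldots,S_d$ converge jointly in distribution, up to relabeling of the nulls, to the following lists.

List $l$ contains all strong signals and those borderline signals with $A_j^l>b$, where the score vectors of the borderline signals are i.i.d.\ with law $P_0$. Given these vectors, the $d$ lists are independent limit lists with those signals, and no null belongs to two lists.

The convergence holds jointly with that of the ordered signs of the nonzero mirror statistics, and of the marks $|T_j|-\lambda$ of the selected nulls to the corresponding $Y$.
\end{lemma}

\begin{lemma}\label{lem:walk}
(i) For $c=0$, the number $g(t,\Lambda)=\EE[V_J/(t+V_J)]$ is at most $q+1/t$. For fixed $t$, it exceeds $q$ for all sufficiently large $\Lambda$.

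(ii) For $c\in\{0,1\}$, suppose $t\to\infty$ and $\liminf\Lambda/t>3q/(1-q)$. Then $V_J/t\to q/(1-q)$ in probability, and $\max_x\PP(V_J=x)\to0$.
\end{lemma}

\section{Proofs}\label{sec:proofs}
Put $\kappa=\sqrt{(\log p)/n}$. By \eqref{eq:regime}, $\kappa\lambda^2\to0$. We use the bound $2\bar\Phi(x)\le e^{-x^2/2}$ for $x\ge0$, and the consequence $p=O(\lambda e^{\lambda^2/2})$ of \eqref{eq:lambda}.

\subsection{Proof of Proposition~\ref{prop:single}}
\begin{proof}
Change the signs of any set of null columns of $X_{D_2}$. This preserves the law of the data and leaves $y$ and $\hat\beta$ unchanged. It changes the signs of the corresponding coordinates of $\tilde\beta$ and no others. Hence, given all the $|M_j|$ and the non-null $M_j$, the signs of the nonzero null statistics are independent and uniform. \citet{barber2015} prove that under this condition the threshold \eqref{eq:tau} with $c=1$ has FDR at most $q$.
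\end{proof}

\subsection{Proof of Lemma~\ref{lem:gauss}}
\begin{proof}
The conditional law is centered Gaussian. Its covariance entries are $h^{-1}\sum_{i\in D}\varepsilon_i^2$, where $D$ is $[n]$, a half $D_1^l$, or an intersection $D_1^l\cap D_1^{l'}$. By Hoeffding's inequality for the hypergeometric law, intersections of distinct splits have size $h/2+O(n\kappa)$ with probability $1-O(p^{-3})$. Chi-squared concentration then shows that, with probability $1-O(p^{-3})$, every entry is within $O(\kappa)$ of the corresponding entry for $P_0$.

The covariance of $P_0$ is nonsingular. On a ball of radius $K\lambda$, the logarithm of the density ratio is therefore $O(\kappa\lambda^2)=o(1)$. For a large constant $K$, both laws give mass $O(p^{-3})$ to the complement of the ball.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lasso}}
\begin{proof}
We use the primal--dual witness construction of \citet{wainwright2009}. Let $G=X_{D_1}^\top X_{D_1}/h$ and $\tilde G=X_{D_2}^\top X_{D_2}/h$, and write $\mathrm{Id}$ for the identity matrix. By Bernstein's inequality and a union bound, the largest entries of $G-\mathrm{Id}$ and $\tilde G-\mathrm{Id}$ in absolute value are $O_P(\kappa)$. Lemma~\ref{lem:gauss} gives
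\[
|\cA|=O_P(1),\qquad \max_j(|A_j|+|B_j|)=O_P(\lambda).
\]
For fixed $\eta>0$, the expected number of nulls with $\bigl||A_j|-\lambda\bigr|\le\eta/\lambda$ tends to $\Lambda(e^\eta-e^{-\eta})$. There are finitely many signals, and their scores have continuous limit laws. Hence
\begin{equation}\label{eq:gap}
\lambda\min_j\bigl||\theta_j+A_j|-\lambda\bigr|\quad\text{is bounded away from zero in probability.}
\end{equation}

Put $\gamma_j^0=(\theta_j+A_j-\lambda\sigma_j)\II(j\in\cA)$ and $\delta=\gamma^0-\theta$. On $\cA$ we have $\delta_j=A_j-\lambda\sigma_j$. Off $\cA$ we have $\delta_j=-\theta_j$, which vanishes for nulls and is at most $\lambda+|A_j|$ in absolute value. Thus $\|\delta\|_1=O_P(\lambda)$.

With probability tending to one, $G_{\cA\cA}$ is invertible. Define $\zeta$, supported on $\cA$, by
\[
\zeta_\cA=-G_{\cA\cA}^{-1}\{(G-\mathrm{Id})\delta\}_\cA .
\]
Then $\|\zeta\|_1=O_P(\kappa\lambda)=o_P(1/\lambda)$. For $\gamma=\gamma^0+\zeta$,
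\[
h^{-1/2}X_{D_1}^\top\bigl(y_{D_1}-h^{-1/2}X_{D_1}\gamma\bigr)=A-G(\delta+\zeta).
\]
Coordinate $j$ of the right side equals $\lambda\sigma_j$ on $\cA$. Off $\cA$ it equals $\theta_j+A_j+o_P(1/\lambda)$, uniformly in $j$. By \eqref{eq:gap}, with probability tending to one the latter coordinates are strictly smaller than $\lambda$ in absolute value, and $\sgn(\gamma_j)=\sigma_j$ on $\cA$. These are the strict optimality conditions of the Lasso, so its unique solution is $\hat\beta=\gamma/\sqrt h$.

Finally,
\[
\sqrt h\,\tilde\beta_\cA=\theta_\cA+\tilde G_{\cA\cA}^{-1}\bigl(B_\cA+\tilde G_{\cA\cA^c}\theta_{\cA^c}\bigr)=\theta_\cA+B_\cA+O_P(\kappa\lambda),
\]
because $\|\theta_{\cA^c}\|_1=O_P(\lambda)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:limit}}
\begin{proof}
Give a null $j$ with $|A_j^l|>\lambda$ the marks
\[
E=\lambda(|A_j^l|-\lambda),\qquad Y=\sgn(A_j^l)B_j^l.
\]
Under $P_0$ this event has probability $\Lambda/p$. Conditionally on it, $(E,Y)$ converges in law to independent exponential and normal variables. Moreover,
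\[
P_0(|A^1|>\lambda,\ |A^2|>\lambda)\le4\bar\Phi(2\lambda/\sqrt3)=o(1/p).
\]
Apply Lemma~\ref{lem:gauss} and the Poisson limit theorem for i.i.d.\ rare events. The $d$ marked processes converge to independent Poisson processes, independent of the limiting scores of the signals. With probability tending to one, no null occurs in two of them.

By Lemma~\ref{lem:lasso}, the mirror statistic of such a null satisfies
\[
\sqrt h\,M_j=Y+o_P(1),\qquad \lambda hM_j=EY+o_P(1),\qquad \lambda\sqrt h\,M_j=2E\sgn(Y)+o_P(1)
\]
for the three choices of $f$, respectively. The limits almost surely have distinct nonzero absolute values.

With probability tending to one, the signals in the support are the strong ones and the borderline ones with $A_j^l>b$. For each of them, $\sqrt h\,\hat\beta_j$ is positive and bounded away from zero in probability, and $\sqrt h\,\tilde\beta_j\to\infty$. Its rescaled mirror statistic therefore tends to $+\infty$. So the signals come first in the ordering by $|M_j|$, and \eqref{eq:tau} becomes \eqref{eq:J}.

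Lastly, $\sgn(A_j^l)T_j=\lambda+E/\lambda+Y$, which gives $|T_j|-\lambda=Y+o_P(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:walk}}
\begin{proof}
Extend the signs to an infinite i.i.d.\ sequence, and let $J_\infty$ be given by \eqref{eq:J} with $L=\infty$. It is finite almost surely because $N_i/V_i\to1>q$, and $J=J_\infty$ whenever $L\ge J_\infty$. If $J<L$, then sign $J+1$ is negative by maximality, and so
\begin{equation}\label{eq:overshoot}
c+N_J\le q(t+V_J)<c+N_J+1 .
\end{equation}

(i) Condition on $L$. We use the backward martingale of \citet{barber2015}, noting that here it loses nothing before stopping. Reveal $V_L$ and then the signs in reverse order, so that $J$ is a stopping time. For $i>J$ we have $N_i\ge1$, since $c=0$. By exchangeability, the conditional mean of $V_{i-1}/(1+N_{i-1})$ is then
\[
\frac{V_i}i\cdot\frac{V_i-1}{1+N_i}+\frac{N_i}i\cdot\frac{V_i}{N_i}=\frac{V_i}{1+N_i}.
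\]
Optional stopping gives
\begin{equation}\label{eq:mart}
\EE\Bigl[\frac{V_J}{1+N_J}\Bigm|L\Bigr]=\EE\Bigl[\frac{V_L}{1+N_L}\Bigm|L\Bigr]=1-2^{-L}.
\end{equation}
Since $(1+N_J)/(t+V_J)\le q+1/t$, we obtain $g(t,\Lambda)\le q+1/t$.

Now let $L\to\infty$ in \eqref{eq:mart}. On $\{J<L\}$, the ratio $V_J/(1+N_J)$ is below $1/q$ by \eqref{eq:overshoot}. On $\{J=L\}$ it is at most $L$, and this event has probability exponentially small in $L$. Dominated convergence gives $\EE[V_{J_\infty}/(1+N_{J_\infty})]=1$. By \eqref{eq:overshoot},
\[
\frac{V_{J_\infty}}{t+V_{J_\infty}}\ge q\,\frac{V_{J_\infty}}{1+N_{J_\infty}},
\]
with strict inequality on $\{V_{J_\infty}>0\}$, an event of positive probability. The left side thus has mean greater than $q$. This mean is the limit of $g(t,\Lambda)$ as $\Lambda\to\infty$.

(ii) The strong law gives $\sup_i|N_i-i/2|/\max(i,t)\to0$ as $t\to\infty$. The inequality in \eqref{eq:J} reads $(1+q)N_i\le q(t+i)-c$. Hence $J_\infty/t\to2q/(1-q)$ and $V_{J_\infty}/t\to q/(1-q)$. By the assumption on $\Lambda$, we have $J=J_\infty<L$ with probability tending to one.

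If $V_{J_\infty}=x\ge1$, then \eqref{eq:overshoot} determines $N_{J_\infty}=\lfloor q(t+x)\rfloor-c$. A prescribed number, at least $x$, of initial signs must then contain exactly $x$ positives. This has probability at most $x^{-1/2}$. Since $V_{J_\infty}\to\infty$ in probability, the largest atom tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}
\begin{proof}
By Lemma~\ref{lem:walk}(i), choose $\Lambda_0$ so that $g=g(s,\Lambda)>q$ for all $\Lambda\ge\Lambda_0$. Part (i) follows from Lemmas~\ref{lem:limit} and~\ref{lem:walk}.

Below, $\operatorname{av}_l$ denotes the average over the $m$ splits. For any statistic $\xi_l$ of the data and split $l$,
\begin{equation}\label{eq:second}
\EE[(\operatorname{av}_l\xi_l)^2]=\frac1m\EE[\xi_1^2]+\Bigl(1-\frac1m\Bigr)\EE[\xi_1\xi_2].
\end{equation}
This also holds for $m=\infty$, with $1/m=0$, because the splits are independent given the data. So only two splits need to be considered at a time.

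\medskip\noindent\textbf{The null mass and part (ii).} Suppose $m\to\infty$. Put $U_j=|T_j|-\lambda$, and for $w\in(-\infty,\infty]$ define
\[
\nu(w)=\sum_{j\in\cH}I_j\,\II(U_j\le w)=\operatorname{av}_l\frac{|\{j\in S_l\cap\cH:U_j\le w\}|}{\max(|S_l|,1)}.
\]
The terms of this average lie in $[0,1]$. By Lemma~\ref{lem:limit}, two of them converge jointly to independent copies of one variable. Hence \eqref{eq:second} gives $\nu(w)\to F(w)$ in probability, where, for a limit list with $s$ signals,
\[
F(w)=\EE\Bigl[\frac{\text{number of selected null points with }Y\le w}{s+V_J}\Bigr].
\]
The function $F$ is nondecreasing, with $F(0)=0$ and $F(\infty)=g$. It is continuous, since its increment over an interval is at most $\Lambda$ times the normal measure of that interval.

The same argument shows that the rate of each signal converges in probability to $\EE[1/(s+V_J)]=(1-g)/s>0$. On the other hand,
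\[
\EE\sum_{j\in\cH}I_j^2\le\frac1m+\PP(S_1\cap S_2\cap\cH\ne\emptyset)\to0,
\]
so $\max_{j\in\cH}I_j\to0$ in probability. This proves the ranking statement.

\MDSr{} discards mass at most $q$, so it keeps null mass at least $g-q-o_P(1)$. The number of nulls that it keeps therefore tends to infinity in probability. There are only $s$ signals, and (ii) follows.

\medskip\noindent\textbf{The location of the null mass.} Now suppose $m\ge p$. For real $w$ put
\[
v(w)=\exp(-\lambda^2/4+\lambda w/2)=p^{-1/2+o(1)},\qquad
\rho(w)=\sum_{j\in\cH}I_j\,\II\{I_j\le v(w)\}.
\]
We claim that
\begin{equation}\label{eq:rho}
\rho(w)\to F(w)\quad\text{in probability.}
\end{equation}
Fix $\eta>0$. For the upper bound, use
\[
\rho(w)\le\nu(w+\eta)+v(w)\,|\{j\in\cH:U_j>w+\eta\}|.
\]
By Lemma~\ref{lem:gauss}, the expectation of the last term is at most
\[
(1+o(1))\,v(w)\,p\,e^{-(\lambda+w+\eta)^2/4}+O(p^{-2})=O(\lambda e^{-\lambda\eta/2})+o(1)\to0.
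\]

For the lower bound, let $\pi_j=\operatorname{av}_l\II(|A_j^l|>\lambda)$. Considering the cases $I_j>2\pi_j$ and $I_j\le2\pi_j$ separately gives
\[
I_j\,\II\{I_j>v(w)\}\le2(I_j-\pi_j)_++4\pi_j^2/v(w).
\]
Consequently,
\begin{equation}\label{eq:lower}
\nu(w-\eta)-\rho(w)\le2\sum_{j\in\cH}(I_j-\pi_j)_++\frac4{v(w)}\sum_{j\in\cH}\pi_j^2\,\II(U_j\le w-\eta).
\end{equation}
The first sum is at most the fraction of splits that select some null with $|A_j^l|\le\lambda$. Its mean tends to zero by Lemma~\ref{lem:lasso}.

For the second sum, note that under $P_0$ the conditional law of $A^2$ given $(T,A^1)$ is $N(T/2,1/2)$. On $\{|T|\le\lambda+w-\eta\}$ and for large $\lambda$,
\[
P_0(|A^2|>\lambda\mid T,A^1)\le e^{-(\lambda-|T|/2)^2}\le e^{-(\lambda-w+\eta)^2/4}\le v(w)e^{-\lambda\eta/2}.
\]
Since $pP_0(|A^1|>\lambda)=\Lambda$, equation \eqref{eq:second} and Lemma~\ref{lem:gauss} give
\[
\EE\sum_{j\in\cH}\pi_j^2\,\II(U_j\le w-\eta)\le(\Lambda+o(1))\Bigl\{\frac1m+v(w)e^{-\lambda\eta/2}\Bigr\}+O(p^{-2}).
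\]
This is $o(v(w))$ because $m\ge p$. The right side of \eqref{eq:lower} thus tends to zero in mean. Letting $\eta\downarrow0$ and using the continuity of $F$ proves \eqref{eq:rho}.

\medskip\noindent\textbf{Part (iii).} Two facts follow directly from Step 3, for both rules and any $v\ge0$. If $\{j:I_j\le v\}$ has mass greater than $q$, then every variable with $I_j>v$ is selected. If it has mass at most $q$, then none of its members is selected. With probability tending to one, no signal has rate at most $v(w)$, so the mass of $\{j:I_j\le v(w)\}$ is $\rho(w)$.

Since $F$ is continuous and increases from $0$ to $g>q$, there are $w_1<w_2$ with $q<F(w_1)<F(w_2)$. By \eqref{eq:rho} and the first fact, all nulls with rates in $(v(w_1),v(w_2)]$ are selected with probability tending to one. Their number is at least
\[
\frac{\rho(w_2)-\rho(w_1)}{v(w_2)}=p^{1/2+o_P(1)}.
\]
Also $\rho(0)\to0$. By the second fact, with probability tending to one every selected variable has rate above $v(0)$. The total mass is at most one, so there are at most $1/v(0)=p^{1/2+o(1)}$ such variables.
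\end{proof}

\subsection{Proof of Corollary~\ref{cor:rank}}
\begin{proof}
For each $s$, take $\Lambda_s\ge s^2$ large enough for Theorem~\ref{thm:many}. In $\mathcal M(s,\Lambda_s)$, properties (b)--(d) hold. By Lemma~\ref{lem:limit}, the ordered sequence of signs in a single split, with signals and nulls distinguished, converges in distribution. It takes values in a countable set, so it converges in total variation.

A diagonal argument gives $s=s_n\to\infty$, with $s_n=o(p)$, along which (b)--(d) still hold and this total variation distance still tends to zero. Since $\Lambda_s/s\to\infty$, Lemma~\ref{lem:walk}(ii) applies at every level and gives (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}
\begin{proof}
The law of the FDP of either rule depends only on which signals and how many nulls belong to each intersection of the $m$ selections. This pattern takes countably many values. By Lemma~\ref{lem:limit}, the FDR therefore converges to that of the same rule applied to the limiting lists. It suffices to choose $(s,k,b,\Lambda)$ for these lists.

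Fix $a\in(q,1)$ and let $s\to\infty$ with
\[
R=\frac s{1-a},\qquad b=\log s,\qquad k=\Bigl\lceil\frac{(a-q)R}{\bar\Phi(b)}\Bigr\rceil,\qquad\Lambda=4qR.
\]
In the rest of the proof, $o_P$ refers to this limit.

The number of borderline signals in list $l$ is binomial with parameters $k$ and $\bar\Phi(b)$, so it equals $(a-q+o_P(1))R$. The expected number of them common to two given lists is at most $k\bar\Phi(2b/\sqrt3)=o(R)$. Each list has $(1-q+o_P(1))R$ signals in all. By Lemma~\ref{lem:walk}(ii), it has $(q+o_P(1))R$ nulls, and hence size $(1+o_P(1))R$. Given the borderline scores, the numbers of nulls are independent and their largest atoms tend to zero. The $m$ sizes are therefore distinct with probability tending to one.

Let \emph{block} $l$ be the set of variables that appear in list $l$ only. It has $(a+o_P(1))R$ members, of which $(q+o_P(1))R$ are null. Its members share the rate $1/(m|S_l|)$, so its mass is $a/m+o_P(1)$. There are $(1-a+o_P(1))R$ variables that appear in two or more lists, and none is null. Their rates are at least $(2-o_P(1))/(mR)$. So, with probability tending to one, the positive rates in increasing order begin with the $m$ blocks, one after another.

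(i) Let $r$ attain the maximum in $\Psi_m$. Then $a_0=mq/(m-r)$ lies in $(q,1)$. Take $a$ slightly above $a_0$, so that
\[
(m-r-1)\,\frac am<q<(m-r)\,\frac am .
\]
With probability tending to one, $I_{(\ell)}$ is the rate of the $(m-r)$th block in this order. \MDS{} then selects the last $r$ blocks and all variables that appear at least twice. Its FDP converges in probability to $rq/(ra+1-a)$. As $a\downarrow a_0$, this tends to $\psi_m(r/m)=\Psi_m$. Choosing $a$ close to $a_0$ and then $s$ large proves (i).

(ii) \MDSr{} keeps mass $a-q+o_P(1)$ from the blocks, that is, $(m(a-q)+o_P(1))R$ of their members. These form whole blocks and a uniformly random subset of one further block, so a fraction $q/a+o_P(1)$ of them are null. The FDP converges in probability to
\[
\frac{(q/a)\,m(a-q)}{m(a-q)+1-a}=\psi_m(1-q/a).
\]
As $a$ ranges over $(q,1)$, the argument $1-q/a$ ranges over $(0,1-q)$. The function $\psi_m$ attains its maximum $\Psi_m^\dagger$ at
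\[
x=\frac{\sqrt{1-q}}{\sqrt{1-q}+\sqrt{(m-1)q}},
\]
which is below $1-q$ when $q<1-1/m$. This proves (ii).

For the last assertions, $1/\psi_m$ is strictly convex and $\psi_m(1/m)=\psi_m(1-q)=q$. Hence $\psi_m>q$ on $(1/m,1-q)$. This interval is nonempty in case (ii) and contains $2/m$ in case (i). Taking $r=\lfloor\sqrt m\rfloor$ shows that $\Psi_m\to1$ as $m\to\infty$, and $\Psi_m^\dagger\to1$ is clear from its formula. Finally, $\psi_m(r/m)/q\to r$ as $q\to0$, and $r=m-1$ is admissible for small $q$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ebh}}
\begin{proof}
Self-consistency gives
\begin{equation}\label{eq:ebh}
\mathrm{FDP}(B^*)\le\frac q{q_0}\sum_{j\in\cH}I_j .
\end{equation}
Taking expectations and using \eqref{eq:budget} and Proposition~\ref{prop:single} proves (i).

For (ii), the second-moment argument in the proof of Theorem~\ref{thm:many}(ii) applies with $c=1$ and level $q_0$. It shows that the null mass converges in probability to the limiting FDR $g_0\le q_0$ of one split. It also shows that each signal rate converges to $(1-g_0)/s$, and that the largest null rate tends to zero.

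Since $1-g_0\ge1-q_0>q_0/q$, the set of signals is self-consistent with probability tending to one, and is then contained in $B^*$. By \eqref{eq:ebh}, $\mathrm{FDP}(B^*)\le q+o_P(1)$, so $|B^*|\le s/(1-q)+o_P(1)$. The rates of the members of $B^*$ are therefore bounded away from zero, which excludes every null with probability tending to one.
\end{proof}

\end{document}
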